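\documentclass{article}
\usepackage{times,amsfonts,amssymb,amsmath}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{question}[theorem]{Question}

\newcommand{\done}[1]{\hfill$\Box_{\ref{#1}}$\medskip}
\newcommand{\Lw}{L_{\omega_1,\omega}}
\newcommand{\bK}{\boldsymbol{K}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\res}{\mathord{\restriction}}
\DeclareMathOperator{\MM}{MM}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\base}{base}
\DeclareMathOperator{\ad}{ad}

\title{Categoricity up to $\aleph_n$ with maximal models\\ up to the first measurable}
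\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Theorem: For each $1\le n<\omega$ there is an $\omega$-stable complete sentence of $\Lw$, {\em categorical in $\aleph_0,\ldots,\aleph_n$}, whose models have maximal extensions exactly when they are smaller than the first measurable cardinal. More generally, given any sentence $\psi$ of $\Lw$, some $\omega$-stable complete sentence that is categorical in $\aleph_0,\ldots,\aleph_n$ has maximal models in precisely those cardinals above $\aleph_n$ in which $\psi$ has them.
\end{abstract}

We show in ZFC that $\omega$-stability and categoricity in $\aleph_0,\ldots,\aleph_n$ put no restriction on the cardinals above $\aleph_n$ in which a sentence of $\Lw$ has maximal models. A model of $\psi$ is {\em maximal} if it is not a proper substructure of a model of $\psi$. Let $\MM(\psi)$ be the class of infinite cardinals in which $\psi$ has a maximal model. Let $\mu$ be the first measurable cardinal, with $\mu=\infty$ if there is none. Taking ultrapowers shows that $\MM(\psi)$ always lies below $\mu$. Baldwin and Shelah constructed a complete sentence $\phi$ with $\MM(\phi)$ cofinal in $\mu$, first under additional set theoretic hypotheses \cite{BShanf} and then in ZFC \cite{BSzfc}. Their sentence is built on an infinite Boolean algebra, and no stability or categoricity is claimed for it. We strengthen their theorem as follows.

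\medskip\noindent
{\bf Main Theorem.} {\em Let $1\le n<\omega$ and let $\psi$ be any sentence of $\Lw$. There is a complete sentence $\phi$ of $\Lw$, in a finite vocabulary, with these properties.
\begin{enumerate}
\item $\phi$ has models in all infinite cardinals and is categorical in $\aleph_0,\ldots,\aleph_n$.
\item $\phi$ is $\omega$-stable and has amalgamation in $\aleph_0,\ldots,\aleph_{n-1}$. Every embedding between models of $\phi$ is $\Lw$-elementary.
\item $\MM(\phi)=\{\lambda\in\MM(\psi):\lambda>\aleph_n\}$.
\item If $\lambda\in\MM(\phi)$, every model of $\phi$ of cardinality at most $\lambda$ is contained in a maximal model of cardinality at most $\lambda$.
\end{enumerate}}

For a suitable $\psi$ we obtain a sentence that has a maximal model in every $\lambda>\aleph_n$ in which any sentence of $\Lw$ has one, and all of whose models below $\mu$ have maximal extensions (Conclusion~\ref{final}). So the Hanf number for extendability remains $\mu$ when it is computed only over $\omega$-stable sentences that are categorical up to $\aleph_n$.

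The theorem is sharp in two respects. First, a sentence that is categorical in $\lambda$ and has a larger model has no maximal model in $\lambda$. Thus clause 3 lists {\em all} the maximal model spectra of sentences satisfying clause 1. Second, ZFC cannot supply one sentence for all $n$. Indeed, assume $2^{\aleph_k}<2^{\aleph_{k+1}}$ for all $k<\omega$, as is consistent with a measurable cardinal. Shelah \cite{Sh87} proved that a complete sentence which has an uncountable model and is categorical in every $\aleph_k$ then has exactly one model in each infinite cardinal. Such a sentence has no maximal models.

Maximal models in many cardinals were found for the logic with the quantifier `there exist uncountably many' by Malitz and Reinhardt \cite{MR}. For $\Lw$, various spectra below $\beth_{\omega_1}$ were realized in \cite{BKS,BSoul}. In the other direction, Hart and Shelah \cite{HS} showed that categoricity can hold up to $\aleph_n$ and then fail. Their examples were analyzed further by Baldwin and Kolesnikov \cite{BK}; they have amalgamation and no maximal models. From these two papers we take the device of attaching to finite sets principal homogeneous spaces for groups of finitely supported functions, and of comparing models by choosing a point in each space. We combine it with Kuratowski's characterization of $\aleph_n$ \cite{Kur}; combinatorics of that kind was applied to complete sentences in \cite{BKL}. The main new point is that an arbitrary structure can be encoded by quadratic equations that hold modulo Kuratowski's ideal. The code leaves no trace on models of cardinality at most $\aleph_n$, but in large models it controls the extensions.

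Section~\ref{prelim} fixes notation and puts $\psi$ in a normal form $\bK$. Section~\ref{sets} contains no model theory: Subsection~\ref{thinsec} studies products of sets outside Kuratowski's ideal, and Subsection~\ref{chainsec} proves an exactness theorem. Section~\ref{systems} attaches a complete sentence to any suitable system of quadratic equations and proves clauses 1 and 2. In Section~\ref{transfer} we write down a system that codes $\bK$ and prove clauses 3 and 4.

\section{Preliminaries}\label{prelim}

All vocabularies are countable. A sentence is {\em complete} if it is satisfiable and decides every sentence of $\Lw$ in its vocabulary. This holds if it has no finite model and exactly one countable model. A complete sentence is {\em $\omega$-stable} if only countably many $\Lw$-types over its countable model are realized in $\Lw$-elementary extensions of that model. In the terminology of atomic classes, $S_{at}(M)$ is countable for countable $M$ \cite{Bal}. Maximality with respect to elementary extension in a countable fragment is a special case of our notion, since one may add predicates for the formulas of the fragment.

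\begin{definition}\label{hf}\rm
\begin{enumerate}
\item For a set $X$ of urelements, $H(X)$ is the least set that includes $X$ and has each of its own finite subsets as an element. An object $h\in H(X)$ is {\em over} $Y\subseteq X$ if $h\in H(Y)$. An injection $\sigma\colon X\to X'$ extends naturally to $H(X)$.
\item A relation $R(X)\subseteq H(X)^k$, given for each infinite $X$, is {\em uniform} if $\bar h\in R(X)\Leftrightarrow\sigma\bar h\in R(X')$ for every injection $\sigma\colon X\to X'$. A function is {\em uniform} if its domain is uniform and it commutes with all injections.
\end{enumerate}
\end{definition}

Permuting $X$ shows that the value of a uniform function is over $Y$ whenever its arguments are. We regard $H(X)$ as a structure with a predicate for $X$, the constant $\emptyset$, and the function $\ad(h,k)=h\cup\{k\}$, with $\ad(h,k)=\emptyset$ when $h\in X$.

\begin{observation}\label{definable}
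The structures isomorphic to some $H(X)$ with $X$ infinite are the models of a sentence of $\Lw$. Each uniform relation is defined in all of them by one formula of $\Lw$.
\end{observation}

Proof. Every element is the value of a term at a tuple $\bar x$ of distinct members of $X$. Whether the values of given terms at such an $\bar x$ are equal, lie in $X$, or satisfy a given uniform relation depends only on the terms. There are countably many terms. \done{definable}

Call a sentence {\em simple} if it has the form $\forall\bar x\bigvee_{l<\omega}\theta_l(\bar x)$ with each $\theta_l$ first order and quantifier free.

\begin{lemma}\label{normal}
For each $\psi\in\Lw$ there is a class $\bK$, axiomatized by countably many simple sentences, such that:
\begin{enumerate}[(a)]
\item for infinite $\lambda$, $\bK$ has a maximal member of cardinality $\lambda$ if and only if $\lambda\in\MM(\psi)$;
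\item every infinite member of $\bK$ that is not maximal has an extension in $\bK$ with exactly one new element.
\end{enumerate}
\end{lemma}

Proof. Let $\tau$ be the vocabulary of $\psi$. Adding predicates for the subformulas of $\psi$ and Skolem functions gives a countable set $T$ of simple sentences such that the $\tau$-reducts of the models of $T$ are exactly the models of $\psi$. A member $\fB$ of $\bK$, with universe $B$, consists of:
\begin{itemize}
\item a subset $U$ of $B$ containing a distinguished constant, and a model $\fA$ of $T$ with universe $U$;
\item for each $x\in B-U$, a model $\fA_x$ of $T$ with universe $U$, an embedding of $\fA\res\tau$ into $\fA_x\res\tau$, and an element of $U$ outside the range of that embedding.
\end{itemize}
The data in the second item are given by symbols with an additional argument $x$. Values at irrelevant arguments are unconstrained. These requirements are expressed by countably many simple sentences.

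Let $\fB\in\bK$ be infinite; then $U$ is infinite. Suppose $\fA\res\tau$ is not a maximal model of $\psi$. By the L\"owenheim--Skolem theorem it has a proper extension of the same cardinality satisfying $\psi$. This supplies the data for one new point outside $U$. Suppose instead that $\fA\res\tau$ is maximal. Then $B=U$. Any extension $\fB'\in\bK$ of $\fB$ has the same $U$ and $\fA$, and so $B'=U$ too. Thus $\fB$ is maximal. Finally, each model of $\psi$ expands to a member of $\bK$ with $B=U$. Both clauses follow. \done{normal}

\section{Set theoretic study of thin sets and chains}\label{sets}

Throughout this section $X$ is an arbitrary set.

\subsection{Thin sets}\label{thinsec}

\begin{definition}[Thin]\rm
A {\em set mapping} on $X$ is a function $f\colon[X]^{<\omega}\to[X]^{<\omega}$ such that $u\subseteq v$ implies $u\subseteq f(u)\subseteq f(v)$. A tuple $t\in X^d$ is {\em $f$-free} if $t_k\notin f(\{t_l:l\ne k\})$ for every $k<d$. A set $A\subseteq X^d$ is {\em thin}, witnessed by $f$, if no member of $A$ is $f$-free. If there is no such $f$, then $A$ is {\em thick}.
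\end{definition}

Subtuples of $f$-free tuples are $f$-free. Thinness is preserved by subsets, finite unions and permutations of coordinates, and a product with a thin factor is thin. For $A\subseteq Y^d$ with $Y\subseteq X$, it does not matter whether thinness is computed in $Y$ or in $X$. The one-element set $X^0$ is thick, and the thin subsets of $X^1$ are the finite ones. Kuratowski's free set theorem \cite{Kur} takes the following form.

\begin{fact}\label{kur}
For $m<\omega$, $X^{m+1}$ is thick if and only if $|X|\ge\aleph_m$.
\end{fact}

For thick $A\subseteq X^d$, let $\|A\|$ be the least cardinality of a $Z\subseteq X$ with $A\cap Z^d$ thick. It is infinite if $d\ge1$. Let $A_{k,x}$ be the set of $(d-1)$-tuples that become members of $A$ when $x$ is inserted in position $k$.

\begin{lemma}\label{section}
Let $d\ge1$, let $A\subseteq X^d$ be thick, let $f$ be a set mapping, and let $Z_0\subseteq X$ with $|Z_0|<\|A\|$. There are $Y\supseteq Z_0$ with $|Y|<\|A\|$, $x\in X$ and $k<d$ such that $A_{k,x}\cap Y^{d-1}$ is thick and $x\notin f(u)$ for every finite $u\subseteq Y$.
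\end{lemma}

Proof. If $d=1$, then $Z_0$ is finite; take $Y=Z_0$ and $x\in A-f(Z_0)$. Let $d\ge2$. Then $\lambda=\|A\|$ is uncountable by Fact~\ref{kur}. Fix $Z=\{z_\beta:\beta<\lambda\}$ with $A\cap Z^d$ thick. For $\alpha<\lambda$ let $Y_\alpha$ be the closure of $Z_0\cup\{z_\beta:\beta<\alpha\}$ under $f$. Since $|Y_\alpha|<\lambda$, some $h_\alpha$ witnesses that $A\cap Y_\alpha^d$ is thin. The {\em level} of $x\in Z$ is the least $\alpha$ with $x\in Y_\alpha$. It is zero or a successor.

Suppose the conclusion fails. For $x\in Z$ of level $\alpha$, choose a set mapping $f_x$ that contains $h_\alpha$ pointwise and that, if $\alpha=\beta+1$, witnesses that $A_{k,x}\cap Y_\beta^{d-1}$ is thin for every $k<d$. Put
$$g(u)=u\cup\bigcup_{x\in u\cap Z}f_x(u).$$
Let $t\in A\cap Z^d$ and let $\alpha$ be the greatest level of a coordinate of $t$. Suppose two positions have level $\alpha$. One of them survives the deletion of any single position, and $t$ is not $h_\alpha$-free, so $t$ is not $g$-free. Otherwise only one position $k$ has level $\alpha$, and $\alpha=\beta+1$ because $d\ge2$. The other coordinates form a member of $A_{k,t_k}\cap Y_\beta^{d-1}$, which is not $f_{t_k}$-free. Again $t$ is not $g$-free. Thus $A\cap Z^d$ is thin, a contradiction. \done{section}

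A product of thick sets can be thin, as $\omega\times\omega$ shows. The next lemma bounds the loss of freeness by the dimension of one factor alone.

\begin{lemma}\label{interleave}
Let $A\subseteq X^d$ and $C\subseteq X^m$ be thick and let $f$ be a set mapping. There are $t\in A$ and a tuple $s$, obtained from a member of $C$ by deleting at most $d$ coordinates, such that $t^\frown s$ is $f$-free.
\end{lemma}

Proof. We use induction on $d+m$, for all $f$ at once. The statement is clear if $d=0$ or $m=0$. Assume both are positive.

\underline{case 1:} $\|C\|<\|A\|$. Choose $Z_0$ of size $\|C\|$ with $C\cap Z_0^m$ thick. Apply Lemma~\ref{section} to $A$ to get $Y,x,k$. Now apply the induction hypothesis to $A_{k,x}\cap Y^{d-1}$, $C\cap Z_0^m$ and the set mapping $u\mapsto f(u\cup\{x\})$. The resulting tuple has all its coordinates in $Y$, so inserting $x$ in position $k$ gives an $f$-free tuple. Note that in this case at most $d-1$ coordinates were deleted.

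\underline{case 2:} $\|A\|<\|C\|$. Choose $Z_0$ of size $\|A\|$ with $A\cap Z_0^d$ thick, and apply Lemma~\ref{section} to $C$. Use the induction hypothesis for $A\cap Z_0^d$, $C_{k,x}\cap Y^{m-1}$ and $u\mapsto f(u\cup\{x\})$. Then restore $x$ as in case 1. At most $d$ coordinates were deleted.

\underline{case 3:} $\|A\|=\|C\|$. Lemma~\ref{section} gives a thick set $C'=C_{l,y}\cap Y^{m-1}$ with $\|C'\|<\|A\|$. Run the argument of case 1 on $A$ and $C'$. It deletes at most $d-1$ coordinates from a member of $C'$. Counting $y$, this deletes at most $d$ coordinates from a member of $C$. \done{interleave}

\begin{corollary}\label{product}
Let $A\subseteq X^d$ and $B\subseteq X^{d'}$. If $A$ and $B^{d+1}$ are thick, then $A\times B$ is thick.
\end{corollary}

Proof. Apply Lemma~\ref{interleave} with $C=B^{d+1}$. One of the $d+1$ blocks loses no coordinate. \done{product}

\begin{lemma}\label{constant}
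Let $d\ge1$ and $E\subseteq X^d$, with $E^{d+1}$ thick. Let $a$ be a function on $E$ such that $\{t^\frown t'\in E^2:a(t)\ne a(t')\}$ is thin. Then $a$ is constant outside a thin subset of $E$.
\end{lemma}

Proof. Suppose first that each fibre $a^{-1}(v)$ is thin, witnessed by $f_v$. The set mapping
$$g(u)=u\cup\bigcup\{f_{a(t')}(u):t'\in E\cap u^d\}$$
witnesses that $\{t^\frown t'\in E^2:a(t)=a(t')\}$ is thin. Then $E^2$ is thin, and hence so is $E^{d+1}$. This contradiction shows that some fibre $B$ is thick.

Let $B'=E-B$. By hypothesis $B\times B'$ is thin. Now $E^{d+1}$ is a finite union of products whose factors are $B$ or $B'$, and the products in which both occur are thin. So $B^{d+1}$ or $(B')^{d+1}$ is thick. If $B'$ were thick, Corollary~\ref{product} would make $B\times B'$ thick in either case. Hence $B'$ is thin. \done{constant}

\subsection{Chains}\label{chainsec}

Let $V$ be a vector space over the two-element field $\FF$. We identify $d$ with $\{0,\ldots,d-1\}$.

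\begin{definition}[Chains]\rm
\begin{enumerate}
\item A {\em $p$-flat} of $X^d$ with {\em direction} $K\in[d]^p$ is a function $s\colon d-K\to X$. Its {\em points} are the $t\in X^d$ extending $s$. It is {\em over} $Y$ if its range is included in $Y$. A $1$-flat is a {\em line}.
\item A {\em $p$-chain} $c$ assigns a value $c_K(t)\in V$ to each $K\in[d]^p$ and $t\in X^d$, so that for each $p$-flat $s$, with direction $K$, the {\em entry}
$$c[s]=\{\langle t,c_K(t)\rangle:t\supseteq s,\ c_K(t)\ne0\}$$
is finite. The $p$-chains form a vector space $C_p(X^d,V)$. We say $c$ {\em vanishes over} $Y$ if $c[s]=\emptyset$ for every $p$-flat $s$ over $Y$.
\item For $p\ge1$, the {\em boundary} of a $p$-chain $c$ is the $(p-1)$-chain
$$(\partial c)_K(t)=\sum_{k\in d-K}c_{K\cup\{k\}}(t).$$
On $0$-chains $\partial=0$. A chain with boundary $0$ is a {\em cycle}.
\end{enumerate}
\end{definition}

Since the characteristic is $2$, $\partial\partial=0$. The entries of a chain at different flats can be chosen independently. A $0$-chain is just a function $X^d\to V$. We write $c\equiv c'$ if the $0$-chains $c$ and $c'$ agree outside a thin set.

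\begin{observation}\label{boundary}
A $0$-chain $c$ is a boundary if and only if $c\equiv0$.
\end{observation}

Proof. If $c=\partial g$, let $f(u)$ consist of $u$ and the coordinates of all points that occur in entries of $g$ at the finitely many lines over $u$. Then $c(t)=0$ for every $f$-free $t$. Conversely, let $f$ witness that the support of $c$ is thin. For each $t$ in the support choose one $k$ with $t_k\in f(\{t_l:l\ne k\})$ and put $g_{\{k\}}(t)=c(t)$. Let all other values be $0$. Then $g$ is a chain and $\partial g=c$. \done{boundary}

The induction in the next proof follows the pattern of Goblot's vanishing theorem for derived limits \cite{Gob}.

\begin{theorem}\label{exact}
Let $n,p\ge0$ and $d\ge n+p+2$, and let $c\in C_p(X^d,V)$ be a cycle.
\begin{enumerate}
\item[$(a)_n$] If $|X|\le\aleph_n$, then $c=\partial h$ for some $(p+1)$-chain $h$.
\item[$(b)_n$] If $n\ge1$, $|X|\le\aleph_{n-1}$ and $c$ vanishes over $Y\subseteq X$, then $c=\partial h$ for some $(p+1)$-chain $h$ that vanishes over $Y$.
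\end{enumerate}
\end{theorem}

Proof. We argue by induction on $n$, for all $p,d,V$ at once.

\underline{Proof of $(a)_0$.} Assume $X\subseteq\omega$. For $t\in X^d$ let $l=l(t)$ be the first position at which $t$ takes its least value. For $|K|=p+1$ put $h_K(t)=c_{K-\{l\}}(t)$ if $l\in K$, and $h_K(t)=0$ otherwise. Now let $|K|=p$. If $l\notin K$, then $(\partial h)_K(t)=c_K(t)$ directly. If $l\in K$, then
$$(\partial h)_K(t)=(\partial c)_{K-\{l\}}(t)+c_K(t)=c_K(t).$$
To see that $h$ is a chain, fix a $(p+1)$-flat $s$. As $p+1<d$, $s$ has some value $x$. Any point occurring in $h[s]$ occurs in the entry of $c$ at one of the finitely many $p$-flats $s\cup\{\langle l,y\rangle\}$ with $y\le x$. So $h[s]$ is finite.

\underline{$(a)_{n-1}$ implies $(b)_n$.} By $(a)_{n-1}$, choose $h$ with $\partial h=c$. The space $X^d$ is partitioned into the finitely many sets $X_J=(X-Y)^J\times Y^{d-J}$, for $J\subseteq d$. Since $\partial$ acts on each point separately, we may assume that $c$ and $h$ are zero outside one $X_J$. A chain concentrated on $X_J$ vanishes over $Y$ exactly when its components with $K\supseteq J$ are zero. If $|J|>p+1$ we are done, so assume $|J|\le p+1$.

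Let $W$ be the space of finitely supported functions $(X-Y)^J\to V$. For $q\ge|J|$ and a $q$-chain $b$ concentrated on $X_J$, define $\pi b\in C_{q-|J|}(Y^{d-J},W)$ by
$$(\pi b)_K(y)(x)=b_{K\cup J}(x\cup y).$$
The linear map $\pi$ is onto, commutes with $\partial$ when $q>|J|$, and has as its kernel the chains that vanish over $Y$. Thus $\pi h$ is a cycle: either it has degree $0$, or $\partial\pi h=\pi c=0$. Moreover,
$$d-|J|\ge(n-1)+(p+1-|J|)+2.$$
By $(a)_{n-1}$ there is a $(p+2)$-chain $b$ concentrated on $X_J$ with $\pi h=\partial\pi b=\pi\partial b$. Then $h+\partial b$ has boundary $c$ and vanishes over $Y$.

\underline{$(b)_n$ implies $(a)_n$.} Write $X$ as the union of a continuous increasing chain $\langle Y_\alpha:\alpha<\omega_n\rangle$ of sets of size at most $\aleph_{n-1}$, such that each point occurring in an entry of $c$ at a flat over $Y_\alpha$ lies in $Y_\alpha^d$. We can take $Y_0=\emptyset$ because $p<d$. Let $c^\alpha$ agree with $c$ on $Y_{\alpha+1}^d-Y_\alpha^d$ and be zero elsewhere. This is a cycle on $Y_{\alpha+1}^d$ that vanishes over $Y_\alpha$. By $(b)_n$, $c^\alpha=\partial h^\alpha$ for a chain $h^\alpha$ on $Y_{\alpha+1}^d$ that vanishes over $Y_\alpha$. Extend $h^\alpha$ by zero to $X^d$. If $h^\alpha[s]\ne\emptyset$, then $s$ is over $Y_{\alpha+1}$ but not over $Y_\alpha$. For a given $s$ this happens for at most one $\alpha$. So $h=\sum_\alpha h^\alpha$ is a chain, and $\partial h=\sum_\alpha c^\alpha=c$. \done{exact}

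We also need products. Let $\beta\colon V_1\times V_2\to V$ be bilinear, $c\in C_p(X^d,V_1)$ and $c'\in C_{p'}(X^{d'},V_2)$. View a subset of $d+d'$ as a pair $(K,K')$ with $K\subseteq d$ and $K'\subseteq d'$. Define the chain $\beta(c,c')\in C_{p+p'}(X^{d+d'},V)$ by
$$\beta(c,c')_{(K,K')}(t^\frown t')=\beta(c_K(t),c'_{K'}(t'))$$
when $|K|=p$ and $|K'|=p'$, all other components being zero. Directly from the definitions,
\begin{equation}\label{leibniz}
\partial\beta(c,c')=\beta(\partial c,c')+\beta(c,\partial c').
\end{equation}
When one factor has values in $\FF$ and $\beta$ is scalar multiplication, we write $c\otimes c'$. Sums and products of $0$-chains respect $\equiv$.

\section{Quadratic Systems and a Complete Sentence}\label{systems}

In this section we attach a sentence $\phi_\Sigma$ to a system $\Sigma$ of quadratic congruences. A model will record a solution of $\Sigma$ only up to the action of a group. Theorem~\ref{exact} makes that action transitive in small cardinals.

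\subsection{Solutions}

From now on $X$ is infinite. Let $V=V(X)\subseteq H(X)$ be the vector space of finite subsets of $H(X)$ under symmetric difference. We identify $\FF$ with its subspace $\{0,1\}=\{\emptyset,\{\emptyset\}\}$. The $0$-chain with constant value $1$ is denoted by $\one$.

\begin{definition}[Quadratic system]\label{system}\rm
A {\em quadratic system} $\Sigma$ consists of the following data.
\begin{enumerate}
\item Disjoint uniform sets $I(X),J(X)\subseteq H(X)$ of {\em indices}, only finitely many of which are over any given finite set.
\item For $i\in I(X)$, an {\em unknown} $a_i$, with a dimension $d_i<\omega$ and a space of values $V_i$, which is $\FF$ or $V$.
\item For $j\in J(X)$, a dimension $m_j<\omega$ and a finite formal sum $Q_j$ of terms of two kinds:
\begin{itemize}
\item $a_i\otimes\one$, where $d_i\le m_j$ and $\one$ is taken on $X^{m_j-d_i}$ (we write just $a_i$ if $d_i=m_j$);
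\item $\beta(a_i,a_{i'})$, where $d_i+d_{i'}=m_j$ and $\beta\colon V_i\times V_{i'}\to V$ is bilinear.
\end{itemize}
\end{enumerate}
The dimensions, the choice of $V_i$, and the list of terms of $Q_j$ with their indices must be uniform functions of $i$ or $j$. For each term, $\beta(v,v')$ must be a uniform function of $j,v,v'$. The system has {\em height} $n$ if $d_i\ge n+2$ and $m_j\ge n+3$ for all $i$ and $j$.
\end{definition}

Write $Q=\langle Q_j:j\in J(X)\rangle$ as $Q(a)=L(a)+B(a,a)$, where $L$ collects the terms of the first kind and $B$ those of the second. Both $L$ and $B$ apply to $I(X)$-indexed families of chains of any degree. The map $L$ is linear and commutes with $\partial$. The map $B$ is bilinear and satisfies (\ref{leibniz}).

\begin{definition}[Solutions]\rm
\begin{enumerate}
\item A {\em solution} on $X$ is a pair $z=(a,w)$ of families $a_i\in C_0(X^{d_i},V_i)$ and $w_j\in C_1(X^{m_j},V)$ such that $\partial w=Q(a)$. We call $w_j$ the {\em witness} for $Q_j$.
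\item $G(X)$ is the set of all pairs $\gamma=(g,h)$ of families $g_i\in C_1(X^{d_i},V_i)$ and $h_j\in C_2(X^{m_j},V)$. Put
\begin{align*}
(g,h)(g',h')&=(g+g',\ h+h'+B(g',g)),\\
(a,w)(g,h)&=(a+\partial g,\ w+L(g)+B(g,a)+B(a+\partial g,g)+\partial h).
\end{align*}
\end{enumerate}
\end{definition}

By Observation~\ref{boundary}, $a$ is the first component of a solution exactly when $Q_j(a)\equiv0$ for all $j$. The pair $0=(0,0)$ is always a solution.

\begin{lemma}\label{group}
$G(X)$ is a group. It acts on the right on the set of all pairs $(a,w)$ and preserves $\partial w+Q(a)$. In particular it acts on the solutions.
\end{lemma}

Proof. Associativity follows from the bilinearity of $B$. The identity is $1=(0,0)$, and the inverse of $(g,h)$ is $(g,h+B(g,g))$. Let $a'=a+\partial g$ and $a''=a'+\partial g'$. Both $((a,w)(g,h))(g',h')$ and $(a,w)((g,h)(g',h'))$ have first component $a''$. The sum of their second components is
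$$B(a'+a'',g)+B(g',a+a')+\partial B(g',g)=B(\partial g',g)+B(g',\partial g)+\partial B(g',g),$$
which is $0$ by (\ref{leibniz}). So we have an action. If $(a',w')=(a,w)(g,h)$, then
$$\partial w'+\partial w=L(\partial g)+B(\partial g,a)+B(a',\partial g)=Q(a')+Q(a).$$
\done{group}

A {\em place} of $z$ or of $\gamma$ is a pair consisting of an index and a flat at which the chain with that index has an entry, possibly empty. We regard $z$ and $\gamma$ as functions from places to entries. Places and entries belong to $H(X)$. For finite $u\subseteq X$ there are finitely many places over $u$, so the restrictions $z\res u$ and $\gamma\res u$ to these places also belong to $H(X)$.

\begin{observation}[Locality]\label{local}
For finite $u$, the restrictions to $u$ of $\gamma\gamma'$, of $(a,w)\gamma$ and of $\partial w+Q(a)$ are uniform functions of $u$ and the restrictions to $u$ of their arguments.
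\end{observation}

Proof. If $j$ is over $u$, so are the indices of the unknowns in $Q_j$. The entry of $\partial c$ at $s$ is computed from the entries of $c$ at restrictions of the function $s$. The entry of a product at a flat is empty or is computed from the entries of the factors at the two parts of that flat. \done{local}

Let $G_u$ be the set of all $\gamma\res u$ with $\gamma\in G(X)$. By locality it is a group, and restriction is a homomorphism. Note that {\em every} choice of entries at the places over $u$ gives a member of $G_u$. Let $D_u$ be the set of restrictions $(a,w)\res u$ of those pairs $(a,w)$ for which $\partial w+Q(a)$ has empty entries at all places over $u$. By Lemma~\ref{group} and locality, $G_u$ acts on $D_u$. The relations $\delta\in G_u$ and $\zeta\in D_u$, the group operations, the actions and the restriction maps are all uniform.

If $X\subseteq X'$, a solution $z'$ on $X'$ {\em extends} a solution $z$ on $X$ if $z'\res u=z\res u$ for every finite $u\subseteq X$. In particular, an entry of $z'$ at a place over $X$ then mentions no point of $X'-X$. By locality, the union of a chain of solutions under extension is a solution.

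\subsection{The sentence $\phi_\Sigma$}

The vocabulary consists of that of $H(X)$, a unary predicate $P$, unary functions $\base$ and $\val$, and binary functions $\cdot$ and $\res$.

\begin{definition}[$\phi_\Sigma$ Defined]\label{phidef}\rm
The sentence $\phi_\Sigma$ says the following.
\begin{enumerate}
\item $X$ is infinite and the complement of $P$ is a copy of $H(X)$.
\item The function $\base$ maps $P$ onto $[X]^{<\omega}$. On its fibre $P_u$, the function $\cdot$ is a free and transitive right action of $G_u$.
\item If $\xi\in P_u$, $\delta\in G_u$ and $v'\subseteq v\subseteq u$, then $\xi\res v\in P_v$, $\xi\res u=\xi$, $(\xi\res v)\res v'=\xi\res v'$, and $(\xi\cdot\delta)\res v=(\xi\res v)\cdot(\delta\res v)$.
\item For such $\xi,\delta,v$ we have $\val(\xi)\in D_u$, $\val(\xi\cdot\delta)=\val(\xi)\delta$, and $\val(\xi\res v)=\val(\xi)\res v$.
\item At all arguments not covered above, the function symbols take the value $\emptyset$.
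\end{enumerate}
\end{definition}

Here the operations on $G_u$ and $D_u$ are the uniform ones just described, so Observation~\ref{definable} shows that $\phi_\Sigma\in\Lw$. A solution $z$ on $X$ gives a model $M(X,z)$ of cardinality $|X|$. Its fibres are $P_u=\{u\}\times G_u$, tagged so as to be disjoint from $H(X)$, with
$$(u,\delta)\cdot\delta'=(u,\delta\delta'),\qquad(u,\delta)\res v=(v,\delta\res v),\qquad\val(u,\delta)=(z\res u)\delta.$$

\begin{lemma}\label{represent}
\begin{enumerate}[(a)]
\item Every model of $\phi_\Sigma$ is isomorphic to some $M(X,z)$.
\item If $z'$ on $X'$ extends $z$ on $X$, then $M(X,z)\subseteq M(X',z')$. Every model of $\phi_\Sigma$ that extends $M(X,z)$ is isomorphic over $M(X,z)$ to one of this form. Hence $M(X,z)$ is maximal if and only if $z$ extends to no proper superset of $X$.
\item For $\gamma\in G(X)$ there is an isomorphism $M(X,z\gamma)\to M(X,z)$ that is the identity on $H(X)$ and on each $P_u$ with $\gamma\res u=1$.
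\end{enumerate}
\end{lemma}

Proof. Let $N\models\phi_\Sigma$, and identify the complement of $P^N$ with $H(X')$, where $X'=X^N$. By induction on $|u|$ we choose $\xi_u\in P_u^N$ such that $\xi_u\res v=\xi_v$ for $v\subseteq u$. Given $\xi_v$ for all $v\subsetneq u$, take any $\xi\in P_u^N$ and write $\xi_v=(\xi\res v)\cdot\delta_v$. Since the actions are free, $\delta_v\res v'=\delta_{v'}$ for $v'\subseteq v$. A place over both $v$ and $v'$ is over $v\cap v'$. Hence the $\delta_v$ have a common extension $\delta\in G_u$, and we put $\xi_u=\xi\cdot\delta$.

Now $z'=\bigcup_u\val(\xi_u)$ is a solution on $X'$. The map $(u,\delta)\mapsto\xi_u\cdot\delta$, with the identity on $H(X')$, is an isomorphism $M(X',z')\to N$. This proves (a).

The first assertion of (b) follows from uniformity. Suppose $M(X,z)\subseteq N$. Since $H(X)$ is generated by $X$, it sits in $H(X')$ in the natural way. Begin the construction above with $\xi_u=(u,1)$ for all finite $u\subseteq X$, and continue by induction for the remaining $u$. Then $z'$ extends $z$ and the isomorphism fixes $M(X,z)$. If $X'=X$, then $z'=z$ and $N=M(X,z)$.

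For (c), send $(u,\delta)$ to $(u,(\gamma\res u)\delta)$. \done{represent}

\subsection{Models of cardinality at most $\aleph_n$}

In this subsection $n\ge1$ and $\Sigma$ has height $n$.

\begin{lemma}\label{transitive}
Let $z$ and $z'$ be solutions on $X$, where $|X|\le\aleph_n$.
\begin{enumerate}[(a)]
\item There is $\gamma\in G(X)$ with $z\gamma=z'$.
\item If $|X|\le\aleph_{n-1}$ and $z,z'$ agree at all places over $Y\subseteq X$, then $\gamma$ can be chosen with $\gamma\res u=1$ for every finite $u\subseteq Y$.
\item The solution $z$ extends to every superset of $X$.
\end{enumerate}
\end{lemma}

Proof. Let $z=(a,w)$ and $z'=(a',w')$. As $d_i\ge n+2$, Theorem~\ref{exact} with $p=0$ gives $g$ with $\partial g=a+a'$. Then $z(g,0)=(a',w'')$ is a solution, so each $w'_j+w''_j$ is a cycle. As $m_j\ge n+3$, the same theorem with $p=1$ gives $h$ with $\partial h=w'+w''$. Thus $z(g,h)=z'$.

For (b), use Theorem~\ref{exact}$(b)_n$ to make $g_i$ vanish over $Y$ whenever $i$ is over $Y$. By locality, $z(g,0)$ agrees with $z$, and so with $z'$, at all places over $Y$. Hence for $j$ over $Y$ the cycle $w'_j+w''_j$ vanishes over $Y$, and we may choose $h_j$ to vanish over $Y$. The other indices have no places over $Y$.

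For (c), write $z=0\gamma$. Extend $\gamma$ to $\gamma'\in G(X')$ by empty entries at all new places. By locality $0\gamma'$ extends $z$. \done{transitive}

\begin{theorem}\label{small}
The sentence $\phi_\Sigma$ is complete and satisfies clauses 1 and 2 of the Main Theorem.
\end{theorem}

Proof. The models $M(X,0)$ have all infinite cardinalities. Lemmas~\ref{represent} and \ref{transitive}(a) give categoricity in $\aleph_0,\ldots,\aleph_n$. There are no finite models, so $\phi_\Sigma$ is complete.

Next let $M\subseteq N$ be models and $\bar c$ a finite tuple from $M$. We show that $\bar c$ satisfies the same formulas of $\Lw$ in $M$ and $N$. Apply the L\"owenheim--Skolem theorem to the pair $(N,M)$, in a countable fragment containing $\phi_\Sigma$, a given formula, and their relativizations to $M$. This reduces us to the case that $M=M(X,z)$ and $N=M(X',z')$ are countable and $z'$ extends $z$. Choose a finite $u\subseteq X$ over which all members of $\bar c$ lie. Choose a bijection $\sigma\colon X\to X'$ that fixes the elements of $u$ and the finitely many elements of $X$ occurring in $z\res u$. It induces an isomorphism $M\to M(X',\sigma z)$ that fixes $\bar c$, and $(\sigma z)\res u=z\res u=z'\res u$. By Lemma~\ref{transitive}(b) with $Y=u$ and Lemma~\ref{represent}(c), there is an isomorphism $M(X',\sigma z)\to N$ that fixes $\bar c$. Thus $(M,\bar c)\cong(N,\bar c)$.

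Finally let $M=M(X,z)$ have cardinality $\kappa\le\aleph_{n-1}$. Fix $X^*\supseteq X$ with $|X^*-X|=\kappa$, and by Lemma~\ref{transitive}(c) an extension $z^*$ of $z$ to $X^*$. Any extension of $M$ of cardinality $\kappa$ is isomorphic over $M$ to some $M(X',z')$ with $X\subseteq X'\subseteq X^*$ and $z'$ extending $z$. Extend $z'$ to a solution $z''$ on $X^*$. Then $z''$ and $z^*$ agree at all places over $X$. By Lemmas~\ref{transitive}(b) and \ref{represent}(c), $M(X^*,z'')$ and $M(X^*,z^*)$ are isomorphic over $M$. So every extension of $M$ of cardinality $\kappa$ embeds over $M$ into the single model $M(X^*,z^*)$ of cardinality $\kappa$. This gives amalgamation in $\kappa$. For $\kappa=\aleph_0$ it gives $\omega$-stability, since embeddings are elementary. \done{small}

\section{Transferring maximality from $\bK$ to $\phi_\Sigma$}\label{transfer}

Fix $n\ge1$, a sentence $\psi$, and the class $\bK$ given by Lemma~\ref{normal}. In view of Theorem~\ref{small}, the Main Theorem reduces to the following.

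\begin{theorem}\label{real}
There is a quadratic system $\Sigma$ of height $n$ such that $\phi_\Sigma$ satisfies clauses 3 and 4 of the Main Theorem.
\end{theorem}

We first express membership in $\bK$ by bilinear equations in $V$. Enumerate the symbols of the vocabulary of $\bK$ and its simple axioms.

\begin{definition}[Codes]\rm
\begin{enumerate}
\item A {\em condition} is a finite set of statements $R(\bar x)$, $\neg R(\bar x)$ or $F(\bar x)=y$, with $\bar x,y$ from $X$, that never gives two different values to one symbol at one tuple. Constants count as functions without arguments. Conditions are regarded as members of $H(X)$.
\item A condition $r$ {\em settles} a finite $u\subseteq X$ if it gives a value to each of the first $|u|$ symbols at each tuple from $u$, and also verifies the first $|u|$ axioms on $u$. The latter means that for each such axiom $\forall\bar x\bigvee_l\theta_l(\bar x)$ and each $\bar x$ from $u$, some $\theta_l(\bar x)$ can be evaluated from the statements in $r$ and comes out true.
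\item Let $\fB\in\bK$ have universe $X$. A {\em code} for $\fB$ is a family $\langle\alpha_u:u\in[X]^{<\omega}\rangle$ in which each $\alpha_u$ is a finite set, of odd size, of conditions that settle $u$ and are true in $\fB$.
\item For $r,r'\in H(X)$, put $\rho_{u,v}(r,r')=1$ if $r$ is a condition settling $u$, $r'$ is a condition settling $v$, and $r\cup r'$ is a condition. Otherwise put $\rho_{u,v}(r,r')=\{\langle r,r'\rangle\}\in V$. Define a bilinear map $\beta_{u,v}\colon V\times V\to V$ by
$$\beta_{u,v}(\alpha,\alpha')=\sum_{r\in\alpha,\ r'\in\alpha'}\rho_{u,v}(r,r').$$
\end{enumerate}
\end{definition}

\begin{observation}\label{codes}
\begin{enumerate}[(a)]
\item Each infinite $\fB\in\bK$ has a code. If $\fB\subseteq\fB'\in\bK$, every code for $\fB$ extends to a code for $\fB'$. Conversely, if a code for $\fB'$ extends a code for $\fB$, then $\fB\subseteq\fB'$.
\item A family $\langle\alpha_u\rangle$ of elements of $V$ is a code for some member of $\bK$ with universe $X$ if and only if $\beta_{u,v}(\alpha_u,\alpha_v)=1$ for all $u,v$.
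\end{enumerate}
\end{observation}

Proof. Each $u$ is settled by a condition true in the given structure, so we may use singletons for any missing $\alpha_u$. Since $X$ is infinite, the conditions in a code together give the value of every symbol at every tuple. This proves (a).

The vector $1$ and the vectors $\{\langle r,r'\rangle\}$ are linearly independent. So $\beta_{u,v}(\alpha,\alpha')=1$ if and only if $|\alpha|$ and $|\alpha'|$ are odd and $\rho_{u,v}$ is $1$ throughout $\alpha\times\alpha'$. Thus codes satisfy the equations in (b). Conversely, if the equations hold, the conditions in the $\alpha_u$ are pairwise consistent and settle every $u$. Their union describes a structure on $X$ that satisfies every axiom of $\bK$. \done{codes}

We now replace the vectors $\alpha_u$ by $0$-chains. Put
$$d=n+2,\qquad S=\{m:n<m<d(d+1)\text{ and }\aleph_m\in\MM(\psi)\}.$$

\begin{definition}[$\Sigma_0$ Defined]\rm
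The system $\Sigma_0$ has the following unknowns.
\begin{itemize}
\item With values in $\FF$: $e_k$ of dimension $kd$, for $1\le k\le d-1$, and $c_m$ of dimension $m+1$, for $m\in S$. We write $e$ for $e_1$.
\item With values in $V$: $a_u$ of dimension $d$ and $b_{u,v}$ of dimension $2d$, for $u,v\in[X]^{<\omega}$.
\end{itemize}
Its expressions $Q_j$ are:
\begin{enumerate}[label=(Q\arabic*)]
\item $e_{k+1}+e_k\otimes e$, for $1\le k<d-1$;
\item $a_u\otimes e+e\otimes a_u$;
\item $b_{u,v}+e\otimes e+\beta_{u,v}(a_u,a_v)$;
\item $e_{d-1}\otimes b_{u,v}$;
\item $c_m\otimes\one$, of dimension $m+2$, for $m\in S$.
\end{enumerate}
Given a solution, let $E\subseteq X^d$ be the support of $e$. The solution is {\em active} if $E^{d+1}$ is thick.
\end{definition}

This is a quadratic system of height $n$. By (Q1), in any solution $e_k$ agrees with the characteristic function of $E^k$ outside a thin set. The powers of $e$ are arranged so that a solution either codes a member of $\bK$ or can be extended without reference to $\bK$. The unknowns $c_m$ take care of the finitely many cardinals above $\aleph_n$ that may be too small to carry an active solution. For $\alpha\in V$, let $e\alpha$ denote the $0$-chain $t\mapsto e(t)\alpha$.

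\begin{lemma}\label{decode}
For each active solution of $\Sigma_0$ on $X$ there is a code $\langle\alpha_u\rangle$ for some $\fB\in\bK$ with universe $X$ such that $a_u\equiv e\alpha_u$ for all $u$.
\end{lemma}

Proof. Fix $u$. By (Q2), $e(t')a_u(t)=e(t)a_u(t')$ for all $t^\frown t'$ outside a thin set. By Lemma~\ref{constant}, $a_u$ has a constant value $\alpha_u$ on $E$ outside a thin set. Let $A=\{t\in X^d-E:a_u(t)\ne0\}$. The equality above fails throughout $A\times E$, so $A\times E$ is thin. By Corollary~\ref{product}, $A$ is thin. Thus $a_u\equiv e\alpha_u$.

By (Q1) and (Q3), the chain $e_{d-1}\otimes b_{u,v}$ takes the value $1+\beta_{u,v}(\alpha_u,\alpha_v)$ on $E^{d+1}$ outside a thin set. Since $E^{d+1}$ is thick, (Q4) forces this value to be $0$. Now apply Observation~\ref{codes}(b). \done{decode}

\begin{lemma}\label{stuck}
If $|X|\in\MM(\psi)$ and $|X|>\aleph_n$, some solution of $\Sigma_0$ on $X$ extends to no proper superset of $X$.
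\end{lemma}

Proof. \underline{case 1:} $|X|=\aleph_m$ with $m\in S$. Let $c_m=\one$ and let all other unknowns be $0$. Since $X^{m+2}$ is thin by Fact~\ref{kur}, we can choose witnesses to obtain a solution $z$.

Suppose $z$ extends to a solution on $X'$, and $y\in X'-X$. Let $w'$ be the witness for $c_m\otimes\one$ in the extension. For $t\in X^{m+1}$,
$$1=\sum_{k\le m+1}w'_{\{k\}}(t^\frown y).$$
The line through $t^\frown y$ in the last direction is over $X$. So the entry of $w'$ there is an entry of $z$ and does not mention $y$. Hence the last summand is $0$. Therefore $g_{\{k\}}(t)=w'_{\{k\}}(t^\frown y)$, for $k\le m$, defines a chain in $C_1(X^{m+1},V(X'))$ with boundary $\one$. By Observation~\ref{boundary}, $X^{m+1}$ is thin. This contradicts Fact~\ref{kur}.

\underline{case 2:} $|X|\ge\aleph_{d(d+1)}$. Take a maximal $\fB\in\bK$ with universe $X$ and a code $\langle\alpha_u\rangle$ for it. Let every $e_k$ be $\one$, let $a_u$ have constant value $\alpha_u$, and let the other unknowns and all witnesses be $0$. Every $Q_j$ is identically $0$, so this is a solution.

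Consider an extension of it to $X'$. There the support of $e$ includes $X^d$, and $X^{d(d+1)}$ is thick, so the extension is active. Lemma~\ref{decode} gives a code $\langle\alpha'_u\rangle$ for some $\fB'\in\bK$ with universe $X'$. For finite $u\subseteq X$, the extended $a_u$ equals $\alpha_u$ throughout the thick set $X^d$, and it equals $\alpha'_u$ there outside a thin set. So $\alpha'_u=\alpha_u$. By Observation~\ref{codes}(a), $\fB\subseteq\fB'$. Since $\fB$ is maximal, $X'=X$. \done{stuck}

The converse has to deal with every solution, including those that code nothing.

\begin{lemma}\label{extend}
If $|X|\notin\MM(\psi)$ and $y\notin X$, every solution of $\Sigma_0$ on $X$ extends to $X'=X\cup\{y\}$.
\end{lemma}

Proof. Call an index {\em old} if it is over $X$, and {\em new} otherwise. Extend all unknowns and witnesses with old indices by giving them the value $0$ at every tuple containing $y$. This does not change any entry at a place over $X$. For old indices, the equations $\partial w_j=Q_j$ of types (Q1)--(Q4) remain true, since both sides vanish at the new tuples.

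We next repair (Q5). Fix $m\in S$ and let $A\subseteq X^{m+1}$ be the support of $c_m$. We claim that $A$ is thin. Note that $|X|\ne\aleph_m$. If $|X|<\aleph_m$, all of $X^{m+1}$ is thin. If $|X|>\aleph_m$, then $X^{m+2}$ is thick while $A\times X$ is thin by (Q5), so Corollary~\ref{product} proves the claim. Write $c_m=\partial g$ on $X^{m+1}$ and extend $g$ by zero. Let $\chi_X$ and $\chi_y$ be the characteristic functions of $X$ and $\{y\}$ in $X'$. Replace the witness $w$ for $c_m\otimes\one$ by $w+g\otimes\chi_y$. Its boundary is
$$c_m\otimes\chi_X+c_m\otimes\chi_y=c_m\otimes\one.$$
We have changed entries only at lines whose last coordinate is fixed at $y$, and these are not over $X$.

It remains to treat the new indices. None of their places is over $X$. So it suffices to define the new unknowns so that $Q_j\equiv0$ for each new $j$; any choice of witnesses will then do. For vectors $\alpha_u$ to be chosen below, put
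\begin{align*}
a_u&=e\alpha_u&&\text{if }y\in u,\\
b_{u,v}&=e\otimes e+\beta_{u,v}(a_u,a_v)&&\text{if }y\in u\cup v.
\end{align*}
The new expressions (Q2) and (Q3) are then identically $0$. Only (Q4) needs checking.

If the given solution is not active, take $\alpha_u=0$ for all new $u$. Each new $b_{u,v}$ is then $e\otimes e$. So (Q4) agrees, outside a thin set, with the characteristic function of the thin set $E^{d+1}$.

If it is active, take $\fB$ and its code $\langle\alpha_u:u\in[X]^{<\omega}\rangle$ from Lemma~\ref{decode}. By Lemma~\ref{normal}, $\fB$ is not maximal and has an extension $\fB'\in\bK$ with universe $X'$. Choose the new $\alpha_u$ so as to extend this code to a code for $\fB'$. Then $a_u\equiv e\alpha_u$ for all $u$, old or new, and $\beta_{u,v}(\alpha_u,\alpha_v)=1$. Hence each new $b_{u,v}\equiv0$, and so $e_{d-1}\otimes b_{u,v}\equiv0$. \done{extend}

The system $\Sigma_0$ already gives clause 3. To get clause 4 as well, we use many independent copies of it.

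\medskip\noindent
Proof of Theorem~\ref{real}. Let $\Sigma$ consist of one copy of $\Sigma_0$ for each $x\in X$, with indices $\langle x,i\rangle$ and $\langle x,j\rangle$. It is a quadratic system of height $n$. A solution of $\Sigma$ on $X$ is a family $z=\langle z^x:x\in X\rangle$ of solutions of $\Sigma_0$ on $X$. A solution $z'$ on $X'\supseteq X$ extends $z$ exactly when $(z')^x$ extends $z^x$ for every $x\in X$. We use Lemma~\ref{represent} to pass between models and solutions.

Let $|X|=\lambda$. If $\lambda\le\aleph_n$, every solution on $X$ has a proper extension by Lemma~\ref{transitive}(c). If $\lambda\notin\MM(\psi)$, extend each $z^x$ to $X\cup\{y\}$ by Lemma~\ref{extend} and put $z^y=0$. In either case there is no maximal model in $\lambda$. If $\lambda\in\MM(\psi)$ and $\lambda>\aleph_n$, then $M(X,z)$ is maximal as soon as one $z^x$ is the solution from Lemma~\ref{stuck}. This proves clause 3.

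For clause 4, let $\lambda\in\MM(\phi_\Sigma)$ and $|X|\le\lambda$. Suppose $M(X,z)$ is contained in no maximal model of cardinality at most $\lambda$. By the L\"owenheim--Skolem theorem, each extension of $z$ to a set of size at most $\lambda$ has a further proper extension to such a set. Iterate $\lambda$ times, taking unions at limits. We obtain an extension $z'$ of $z$ to a set $X'\supsetneq X$ of size $\lambda$. Choose $y\in X'-X$ and replace $(z')^y$ by the solution on $X'$ from Lemma~\ref{stuck}. The result still extends $z$, and it gives a maximal model of cardinality $\lambda$. This is a contradiction. \done{real}

This completes the proof of the Main Theorem. We apply it to a sentence with the largest possible spectrum.

\begin{conclusion}\label{final}
For each $1\le n<\omega$ there is an $\omega$-stable complete sentence $\phi_n$, categorical in $\aleph_0,\ldots,\aleph_n$, with the following properties.
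\begin{enumerate}[(a)]
\item $\phi_n$ has a maximal model in every $\lambda>\aleph_n$ in which some sentence of $\Lw$ has one.
\item In particular, $\phi_n$ has a maximal model in each $\lambda=2^\kappa$ with $\aleph_n<\lambda<\mu$. It has none in any $\lambda\ge\mu$.
\item A model of $\phi_n$ is contained in a maximal model if and only if its cardinality is less than $\mu$.
\end{enumerate}
\end{conclusion}

Proof. Take a vocabulary with infinitely many relation and function symbols of each arity. Let $\langle\theta^r_l:l<\omega\rangle$ list its quantifier free formulas in $x_0,\ldots,x_r$. Add a constant $c$ and unary predicates $Z_{k,r,l}$, and let $\psi_0$ be
$$\bigwedge_{k,r<\omega}\forall x_0\ldots x_r\bigvee_{l<\omega}\bigl(Z_{k,r,l}(c)\wedge\theta^r_l(x_0,\ldots,x_r)\bigr).$$
Given any $\psi$, we may assume that the vocabulary of its class $\bK$ is part of the one we started with. Expand a maximal member of $\bK$ to a model of $\psi_0$, choosing the truth values $Z_{k,r,l}(c)$ so that the conjuncts express the axioms of $\bK$, with unneeded conjuncts trivially true. Extensions preserve these truth values, so the expansion is a maximal model of $\psi_0$. Thus $\MM(\psi)\subseteq\MM(\psi_0)$. Let $\phi_n$ be given by the Main Theorem for $\psi_0$. Then (a) holds.

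Let $\lambda=2^\kappa<\mu$ be infinite. By \cite[Lemma 2.5]{BSzfc} there is a structure $M$ of cardinality $\lambda$ in a countable vocabulary, with a predicate $P^M=\omega$, such that every proper elementary extension of $M$ enlarges $P$. Name the elements of $\omega$ and add predicates for all first order formulas. The result is a maximal model of the conjunction of its first order theory with the sentence saying that each element of $P$ is named. So (a) applies to $\lambda$ when $\lambda>\aleph_n$. On the other hand, if $|M|\ge\mu$, the ultrapower of $M$ by a nonprincipal $\mu$-complete ultrafilter on $\mu$ is a proper $\Lw$-elementary extension of $M$. This proves (b).

Since $\kappa<\mu$ implies $2^\kappa<\mu$, (c) follows from (b) and clause 4 of the Main Theorem. \done{final}

The method does not settle the following.

\begin{question}
\begin{enumerate}
\item Does ZFC prove, with no hypothesis on cardinal arithmetic, that a complete sentence with exactly one model in each $\aleph_n$, $n<\omega$, has no maximal models?
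\item Can a complete sentence that is categorical in $\aleph_\omega$ have maximal models in cardinals cofinal in $\mu$?
\end{enumerate}
\end{question}

\end{document}
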